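\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of an isomorphism theorem]{A short proof of the isomorphism theorem for symmetric spaces over infinite and finite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a symmetric function space on $(0,1)$, separable or with the Fatou property, such that $E$ and its K\"othe dual have the Kruglov property. Huang, Sukochev and Zanin proved that the space $Z_E^2(\mathcal M)$ over a semifinite von Neumann algebra is isomorphic to a complemented subspace of $E(\mathcal N)$ for some finite algebra $\mathcal N$, and that $Z_E^2(\mathcal R\bar\otimes\mathcal L(H))$ is isomorphic to $E(\mathcal R)$ for the hyperfinite $II_1$ factor $\mathcal R$. We give a short, self-contained proof. The embedding is the derivative of the representation of a unitary group defined by the Gaussian kernel. The proof uses neither the noncommutative Kruglov operator of Junge, Sukochev and Zanin nor any inequality of Rosenthal type.
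\end{abstract}

\maketitle

\section{Introduction}

Write $\cR$ for the hyperfinite $II_1$ factor and $\cR\bar\otimes\cL(H)$ for the hyperfinite $II_\infty$ factor. The subject of this note is a question recently settled by Huang, Sukochev and Zanin \cite{HSZ}.

\begin{quest}\label{question}
Can one Banach space be represented as a symmetric operator space both over $\cR$ and over $\cR\bar\otimes\cL(H)$?
\end{quest}

The obvious candidates fail: by \cite{HRS}, $L_p(\cR\bar\otimes\cL(H))$ does not even embed into $L_p(\cR)$ when $1\le p<2$.

For function spaces on $(0,1)$ and $(0,\infty)$ the question goes back to Mityagin \cite{Mi}. Johnson, Maurey, Schechtman and Tzafriri answered it by attaching to a symmetric space $E$ on $(0,1)$ the space $Z_E^2(0,\infty)$ of all $f$ with
\begin{equation}\label{defZ}
\norm{f}_{Z_E^2}=\norm{\mu(f)\chi_{(0,1)}}_E+\norm{\mu(f)\chi_{(1,\infty)}}_2<\infty .
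\end{equation}
Here $\mu(f)$ is the decreasing rearrangement of $|f|$. They showed by Poisson integration that $E$ is isomorphic to $Z_E^2(0,\infty)$ if the Boyd indices of $E$ are non-trivial; see \cite[Section 8]{JMST} and \cite[Theorem 2.f.1]{LT}. In the work of Astashkin and Sukochev \cite{AS05,AS08} and of Astashkin \cite{As}, the condition on the indices was relaxed by means of the Kruglov property of Braverman \cite{Br}, which we recall in Section \ref{S:K}.

We give a new proof of the noncommutative theorem, which answers Question \ref{question} affirmatively.

\begin{thm}[{\cite[Theorem 1.4]{HSZ}}]\label{main}
Let $E$ be a symmetric function space on $(0,1)$ which is separable or has the Fatou property. Assume that $E$ and $E^\times$ have the Kruglov property.
\begin{enumerate}
\item If $(\cM,\tau)$ is a semifinite von Neumann algebra on a separable Hilbert space, then $Z_E^2(\cM,\tau)$ is isomorphic to a complemented subspace of $E(\cN,\nu)$ for some von Neumann algebra $\cN$ with a faithful normal tracial state $\nu$.
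\item For $\cM=\cR\bar\otimes\cL(H)$ one may take $\cN=\cR$, and the spaces $Z_E^2(\cR\bar\otimes\cL(H))$ and $E(\cR)$ are isomorphic.
\end{enumerate}
\end{thm}

The only earlier proof known to us is that of \cite{HSZ}. We keep its plan: embed by a symmetrized Poisson integral, use the adjoint as a left inverse, and finish by Pe\l czy\'nski's decomposition method. In \cite{HSZ} the first two steps rest on three substantial inputs, and we dispense with all three.

The first is the noncommutative Kruglov operator of \cite[Theorem 32 and Corollary 34]{JSZ}, which is defined on tensor powers when the trace is finite and is then extended to infinite traces (see also \cite{HJSZ}). In its place we take the cyclic representation $\pi$ of the positive definite function
\[
u\mapsto\exp\bigl(-\tfrac12\norm{u-\one}_2^2\bigr)
\]
on the unitaries of $\cM$ with $u-\one\in L_2$, and define the embedding $T$ by
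\[
e^{itTx}=\pi(e^{itx}).
\]
One differentiation shows that $T$ preserves $L_2$-distances. Hence $T$ is linear, and the identity needed for the left inverse holds as well.

The second input is a two-sided norm estimate \cite[Lemmas 3.5--3.8]{HSZ}. It is derived from a Rosenthal type inequality in a Marcinkiewicz space, a limit theorem, and a lower $L_1$-estimate from \cite{JSZ}. We need only an upper estimate, and we get it from Markov's inequality.

The third input is the weak sequential completeness of noncommutative K\"othe duals, together with weak continuity of adjoints \cite[Appendix A]{HSZ}. Our upper estimate is a pointwise bound on singular values, so dominated convergence suffices.

The group and the positive definite function are taken from Ando and Matsuzawa \cite[Section 3.1]{AM}. Enomoto and Izumi \cite[Theorem 1.6]{EI} classified the indecomposable characters of this group for $II_\infty$ factors. Their result contains the factoriality assertion of Lemma \ref{factor}, of which we include a direct proof. The use of compact subgroups in that lemma follows Str\u atil\u a and Voiculescu \cite{SV}. Exponentiated Poisson integrals also appear as generators in the Poissonization of Chen and Junge \cite{CJ}. Our contribution is to show that the character alone yields the embedding, and to simplify the estimates and the duality argument.

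Apart from textbook facts, the only result we use without proof is the Murray--von Neumann uniqueness theorem for $\cR$.

\section{Preliminaries}

\subsection{Symmetric function spaces}

We refer to \cite{KPS,LT} for this subsection. A Banach space $E$ of measurable functions on $(0,1)$ is \emph{symmetric} if $f\in E$ and $\mu(g)\le\mu(f)$ imply $g\in E$ and $\norm{g}_E\le\norm{f}_E$. All our function spaces are separable or have the Fatou property; that is, they are symmetric in the sense of Lindenstrauss and Tzafriri. We normalize by $\norm{\chi_{(0,1)}}_E=1$, so that $\norm{f}_1\le\norm{f}_E\le\norm{f}_\infty$.

The K\"othe dual $E^\times$ is normed by $\norm{g}_{E^\times}=\sup\{\int_0^1|fg|:\norm{f}_E\le1\}$ and has the Fatou property. The inclusion $E\subset E^{\times\times}$ is isometric, and it is onto if $E$ has the Fatou property. Conditional expectations are contractions on $E$. Dilations $f\mapsto f(\cdot/s)$ are bounded on $E$ and on $Z_E^2(0,\infty)$.

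The constants implicit in $\lesssim$ and $\approx$ depend at most on the function space involved. The symbol $\simeq$ denotes isomorphism of Banach spaces.

\subsection{Noncommutative symmetric spaces}

The facts recalled here can be found in \cite{DPS,FK}. Let $\tau$ be a faithful normal semifinite trace on a von Neumann algebra $\cM$. For a $\tau$-measurable operator $x$ put
\[
d_x(s)=\tau\bigl(\chi_{(s,\infty)}(|x|)\bigr),\qquad \mu(t;x)=\inf\{s\ge0:d_x(s)\le t\}.
\]
We have $\norm{xy}_1\le\int_0^\infty\mu(x)\mu(y)$. If $x_n\to x$ in $L_1$, then $\mu(x)\le\liminf_n\mu(x_n)$.

If $\mu(1;x)=0$, we regard $\mu(x)$ as a function on $(0,1)$ and write $\norm{x}_E=\norm{\mu(x)}_E$. When $\tau$ is a state, this defines the Banach space $E(\cM)$, in which $\cM$ is dense if $E$ is separable. For general $\tau$, formula \eqref{defZ} defines the space $Z_E^2(\cM)$, and the quasi-norm \eqref{defZ} is equivalent to a complete norm. Trace-preserving conditional expectations are bounded on these spaces.

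Put
\[
\Sigma=(L_1+L_2)(\cM),\qquad \Delta=(L_2\cap L_\infty)(\cM),
\]
with the usual sum norm on $\Sigma$ and $\norm{z}_\Delta=\max\{\norm{z}_2,\norm{z}_\infty\}$. Trace duality gives $\Sigma^*=\Delta$, so $\Sigma$ is a closed subspace of $\Delta^*$. We have $\Sigma=Z_{L_1}^2(\cM)$ with equivalent norms, and $\Delta\subset Z_E^2(\cM)\subset\Sigma$ continuously.

For $x=x^*\in\Sigma$ and $\lambda\ge0$ let
\[
x_{>\lambda}=x\chi_{(\lambda,\infty)}(|x|),\qquad x_{\le\lambda}=x-x_{>\lambda}.
\]
Then $x_{\le\lambda}\in\Delta$, and $\norm{x_{>\lambda}}_1\to0$ as $\lambda\to\infty$. For $\lambda=\mu(1;x)$ we write $x'=x_{>\lambda}$ and $x''=x_{\le\lambda}$. In this case $\mu(1;x')=0$, $\mu(x')\le\mu(x)\le\mu(x')+\lambda$ and $\mu(x'')\le\min\{\lambda,\mu(x)\}$. Since $\lambda\le\int_0^1\mu(x)$, it follows that
\begin{equation}\label{split}
\norm{x''}_\Delta\lesssim\norm{x}_\Sigma,\qquad \norm{x}_{Z_E^2}\approx\norm{x'}_E+\norm{x}_\Sigma ,
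\end{equation}
where infinite values are allowed.

We need one elementary case of K\"othe duality.

\begin{lem}\label{norming}
Let $w\in\Sigma$ satisfy $|\tau(wz)|\le C\norm{z}_{Z_{E^\times}^2}$ for all $z\in\Delta$. Then $\norm{w}_{Z_{E^{\times\times}}^2}\lesssim C$.
\end{lem}

\begin{proof}
The hypothesis passes to real and imaginary parts, so let $w=w^*$. Since $\Sigma^*=\Delta$, we have $\norm{w}_\Sigma\lesssim C$. Put $f=\mu(w')$. By \eqref{split}, it remains to show that $\int_0^1fg\le C$ for every bounded $g\ge0$ with $\norm{g}_{E^\times}\le1$.

Write $\mathbb E(g\,|\,f)\chi_{\{f>0\}}=\phi(f)$, where $\phi\ge0$ is a bounded Borel function with $\phi(0)=0$. Let $z=\operatorname{sgn}(w')\phi(|w'|)$. Then $\mu(z)=\mu(\phi(f))$, so $z\in\Delta$ and $\norm{z}_{Z_{E^\times}^2}\le1$. Therefore $\int_0^1fg=\int_0^1f\phi(f)=\tau(wz)\le C$.
\end{proof}

The uniqueness theorem of Murray and von Neumann \cite{MvN} (see also \cite[Chapter XIV, \S2]{Tak}) will be used in the following form. \emph{Let $\cN$ be a $II_1$ factor on a separable Hilbert space. Suppose that for every $\varepsilon>0$ each finite subset of $\cN$ lies within $\norm{\cdot}_2$-distance $\varepsilon$ of some finite-dimensional $*$-subalgebra. Then $\cN$ is $*$-isomorphic to $\cR$.}

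\subsection{The Kruglov operator}\label{S:K}

Only the classical operator is needed. Let $\eta,U_1,U_2,\dots$ be independent random variables, where $\mathbb P(\eta=n)=1/(e\,n!)$ for $n\ge0$ and each $U_j$ is uniform on $(0,1)$. The \emph{Kruglov operator} \cite{AS05}, denoted by $K^{AS}$ in \cite{HSZ}, is
\[
Kf=\sum_{j=1}^{\eta}f(U_j),\qquad f\in L_1(0,1).
\]
It is positive, and $\norm{Kf}_1\le\norm{f}_1$. The space $E$ has the \emph{Kruglov property} if $\norm{\mu(Kf)}_E\lesssim\norm{f}_E$ for $f\in E$. Since $K\chi_{(0,1)}=\eta$, every such space contains the function
\[
h=5(1+\mu(\eta)).
\]

Let $r_1,r_2,\dots$ be independent symmetric signs, independent of $\eta$ and the $U_j$. Conditioning on $\eta$ gives, for real $f$ and $t$,
\begin{equation}\label{compound}
\mathbb E\exp\Bigl(it\sum_{j=1}^\eta r_jf(U_j)\Bigr)
=\sum_{n\ge0}\frac1{e\,n!}\Bigl(\int_0^1\cos tf\Bigr)^n
=\exp\int_0^1(\cos tf-1).
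\end{equation}

\section{Main results}

Fix $(\cM,\tau)$. Let $G$ be the group of unitaries $u\in\cM$ with $u-\one\in L_2(\cM)$, equipped with the metric $\norm{u-v}_2$. As in \cite{AM}, consider
\[
\varphi(u)=\exp\bigl(-\tfrac12\norm{u-\one}_2^2\bigr),\qquad u\in G.
\]
This function is invariant under conjugation. It is positive definite by the Schur product theorem, because
\[
\varphi(v^*u)=\exp\bigl(-\tfrac12\norm{u-v}_2^2\bigr)
=\varphi(u)\varphi(v)\exp\bigl(\operatorname{Re}\langle u-\one,v-\one\rangle\bigr).
\]
Let $\pi$ be the unitary representation of $G$ with a cyclic vector $\xi$ such that $\langle\pi(u)\xi,\xi\rangle=\varphi(u)$. Set
\[
\cN=\pi(G)'',\qquad \nu(a)=\langle a\xi,\xi\rangle,\quad a\in\cN.
\]
The normal state $\nu$ is a trace, since $\varphi(uv)=\varphi(vu)$. It is faithful, since $\norm{a\pi(u)\xi}^2=\nu(a^*a)$ for all $u\in G$ and $\xi$ is cyclic. Moreover,
\begin{equation}\label{distance}
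\norm{\pi(u)-\pi(v)}_2^2=2-2\exp\bigl(-\tfrac12\norm{u-v}_2^2\bigr)\le\norm{u-v}_2^2 .
\end{equation}
In particular, $\pi$ is strongly continuous.

\begin{lem}\label{isometry}
There is a linear $*$-preserving isometry $T:L_2(\cM)\to L_2(\cN)$ such that
\begin{align}
\nu(Tx\cdot Tz)&=\tau(xz), && x,z\in L_2(\cM),\label{pairing}\\
\nu(e^{itTx})&=\exp\tau(\cos tx-\one), && x=x^*\in L_2(\cM),\ t\in\mathbb R.\label{char}
\end{align}
\end{lem}

\begin{proof}
For a self-adjoint element $a$ of $L_2(\cM)$ or $L_2(\cN)$, the spectral theorem and dominated convergence give
\begin{equation}\label{derivative}
\norm{e^{ita}-\one}_2\le|t|\norm{a}_2,\qquad
\lim_{t\to0}\norm{t^{-1}(e^{ita}-\one)-ia}_2=0.
\end{equation}
Thus, for $x=x^*\in L_2(\cM)$, the unitaries $e^{itx}$ form a continuous one-parameter subgroup of $G$. By Stone's theorem there is a unique self-adjoint operator $Tx$ affiliated with $\cN$ such that
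\[
e^{itTx}=\pi(e^{itx}),\qquad t\in\mathbb R.
\]
Formula \eqref{char} holds because $\norm{e^{itx}-\one}_2^2=2\tau(\one-\cos tx)$. By Fatou's lemma and \eqref{distance},
\[
\norm{Tx}_2\le\liminf_{t\to0}|t|^{-1}\norm{e^{itTx}-\one}_2\le\norm{x}_2,
\]
so $Tx\in L_2(\cN)$.

Now let $x,z\in L_2(\cM)$ be self-adjoint. Put $u=e^{itx}$ and $v=e^{itz}$ in the equality in \eqref{distance}, divide by $t^2$ and let $t\to0$. By \eqref{derivative},
\[
\norm{Tx-Tz}_2=\norm{x-z}_2 .
\]
A distance-preserving map between real Hilbert spaces which fixes $0$ preserves inner products, and is therefore linear. The complexification of $T$ has all the stated properties.
\end{proof}

We next identify $\cN$ in the hyperfinite case.

\begin{lem}\label{factor}
If $\cM=\cR\bar\otimes\cL(H)$, then $\cN$ is $*$-isomorphic to $\cR$.
\end{lem}

\begin{proof}
Let $\cA_n=\mathbb M_{2^n}\otimes\mathbb M_n\subset\cM$ be the standard increasing matrix subalgebras, with units $p_n=\one\otimes(e_{11}+\dots+e_{nn})$. Their union is dense in $L_2(\cM)$. The sets
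\[
G_n=\{e^{ix}:x=x^*\in\cA_n\}=U(\cA_n)+(\one-p_n)
\]
are increasing compact subgroups of $G$.

Every $u\in G$ equals $e^{ix}$ for a self-adjoint $x\in\cM$ with $|x|\le2|u-\one|$, so that $x\in L_2(\cM)$. For self-adjoint $z\in\cA_n$, the formula
\[
e^{ix}-e^{iz}=i\int_0^1e^{isx}(x-z)e^{i(1-s)z}\,ds
\]
gives $\norm{e^{ix}-e^{iz}}_2\le\norm{x-z}_2$. Hence $\bigcup_nG_n$ is dense in $G$. By \eqref{distance}, the algebra $\bigcup_n\operatorname{span}\pi(G_n)$ is $\norm{\cdot}_2$-dense in $\cN$, and $\cN$ acts on a separable Hilbert space. By the Peter--Weyl theorem, each $\pi(G_n)''$ is a direct sum of matrix algebras. Passing to finite partial sums, we see that every finite subset of $\cN$ can be approximated in $\norm{\cdot}_2$ from a finite-dimensional $*$-subalgebra.

To see that $\cN$ is a factor, choose $w_n\in G_{2n}$ with $w_np_nw_n^*\perp p_n$. If $u,v\in G_n$, then $u-\one$ and $w_nvw_n^*-\one$ lie in orthogonal corners of $\cM$. Therefore $\varphi(uw_nvw_n^*)=\varphi(u)\varphi(v)$, and by linearity
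\[
\nu\bigl(a\,\pi(w_n)a\pi(w_n)^*\bigr)=\nu(a)^2,\qquad a\in\operatorname{span}\pi(G_n).
\]
A central projection $q\in\cN$ satisfies $q\,\pi(w_n)q\pi(w_n)^*=q$. So, for all $n$ and all such $a$,
\[
|\nu(q)-\nu(a)^2|\le\norm{q-a}_2(1+\norm{a}_2).
\]
Letting $a\to q$ gives $\nu(q)=\nu(q)^2$, that is, $q\in\{0,\one\}$.

Finally, $\cN$ is infinite-dimensional by Lemma \ref{isometry}. It is thus a $II_1$ factor, and the Murray--von Neumann theorem applies.
\end{proof}

We return to a general algebra $\cM$. All the estimates we need follow from two pointwise bounds.

\begin{lem}\label{pointwise}
Let $x=x^*\in L_2(\cM)$.
\begin{enumerate}
\item If $\mu(1;x)=0$, then $\mu(Tx)\le\mu(K\mu(x))$.
\item If $x\in\Delta$, then $\mu(Tx)\le\norm{x}_\Delta\,h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $f=\mu(x)$. The cosine is even, so $\tau(\cos tx-\one)=\int_0^1(\cos tf-1)$. By \eqref{compound} and \eqref{char}, $Tx$ has the same distribution as $\sum_{j\le\eta}r_jf(U_j)$. The modulus of this sum is at most $Kf$.

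(2) This is the usual Chernoff bound. Assume that $\norm{x}_\Delta=1$. Then $0\le\tau(x^{2k})\le1$ for $k\ge1$, so the right-hand side of \eqref{char} is an entire function of $t$. A distribution with an entire characteristic function has all exponential moments, and they are given by analytic continuation \cite[Section 7.1]{Lu}. Hence
\[
\nu(e^{\pm tTx})=\exp\Bigl(\sum_{k\ge1}\frac{t^{2k}\tau(x^{2k})}{(2k)!}\Bigr)\le\exp(e^t-1),\qquad t\ge0.
\]
Let $n\ge1$ be an integer. Markov's inequality with $t=\log(n+1)$ gives
\[
d_{Tx}(5n)\le\frac{2e^n}{(n+1)^{5n}}\le\frac1{e\,n!}\le\mathbb P(\eta\ge n).
\]
The middle step uses $2e^{n+1}\le16^n\le(n+1)^{4n}$ and $n!\le(n+1)^n$. On the other hand, $d_h(s)=\mathbb P(\eta\ge n)$ for $5n\le s<5(n+1)$, and $d_h(s)=1$ for $s<5$. Thus $d_{Tx}\le d_h$.
\end{proof}

\begin{lem}\label{bounded}
The operator $T$ extends to a bounded operator $T:\Sigma\to L_1(\cN)$, and
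\begin{equation}\label{head}
\mu(Tx)\le\mu(K\mu(x))\quad\text{if }x=x^*\in L_1(\cM)\text{ and }\mu(1;x)=0.
\end{equation}
If a symmetric space $F$ on $(0,1)$ has the Kruglov property, then $T$ maps $Z_F^2(\cM)$ boundedly into $F(\cN)$.
\end{lem}

\begin{proof}
It suffices to prove the norm estimates for self-adjoint $x$. If $x\in L_2(\cM)$, then Lemma \ref{pointwise}(1) and \eqref{split} give
\[
\norm{Tx}_1\le\norm{Tx'}_1+\norm{Tx''}_2\le\norm{x'}_1+\norm{x''}_2\lesssim\norm{x}_\Sigma .
\]
Since $L_2(\cM)$ is dense in $\Sigma$, the extension exists. For $x$ as in \eqref{head}, we have $Tx_{\le n}\to Tx$ in $L_1(\cN)$, while $\mu(Tx_{\le n})\le\mu(K\mu(x))$ by Lemma \ref{pointwise}(1) and the positivity of $K$. This proves \eqref{head}.

Finally, let $x=x^*\in Z_F^2(\cM)$. By \eqref{head}, Lemma \ref{pointwise}(2) and \eqref{split},
\[
\norm{Tx}_F\le\norm{K\mu(x')}_F+\norm{h}_F\norm{x''}_\Delta\lesssim\norm{x}_{Z_F^2}.\qedhere
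\]
\end{proof}

The left inverse of $T$ is its transpose.

\begin{lem}\label{inverse}
If $E$ and $E^\times$ have the Kruglov property, then there is a bounded operator $S:E(\cN)\to Z_E^2(\cM)$ with $STx=x$ for all $x\in Z_E^2(\cM)$.
\end{lem}

\begin{proof}
By Lemma \ref{bounded} with $F=E^\times$,
\begin{equation}\label{form}
|\nu(y\,Tz)|\lesssim\norm{y}_E\norm{z}_{Z_{E^\times}^2},\qquad y\in E(\cN),\ z\in\Delta.
\end{equation}
We may therefore define $S:E(\cN)\to\Delta^*$ by $(Sy)(z)=\nu(y\,Tz)$. Recall that $\Delta\subset\Sigma\subset\Delta^*$. The operator $S$ has three properties.
\begin{enumerate}
\item[(a)] $S(\cN)\subset\Delta$. Indeed, for $y\in\cN$ the functional $z\mapsto\nu(y\,Tz)$ is bounded on $\Sigma$ by Lemma \ref{bounded}, and $\Sigma^*=\Delta$.
\item[(b)] $STx=x$ for $x\in\Delta$. This is \eqref{pairing}.
\item[(c)] If $\norm{y_n}_1\to0$ and $\mu(y_n)\le g$ for a fixed $g\in E$, then $Sy_n\to0$ in the norm of $\Delta^*$.
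\end{enumerate}
To prove (c), apply Lemma \ref{pointwise}(2) to the real and imaginary parts of $z\in\Delta$. This gives
\[
\norm{Sy_n}_{\Delta^*}\le2\int_0^1\mu(y_n)\,h .
\]
Here $\mu(t;y_n)\le\norm{y_n}_1/t\to0$, and $gh$ is integrable because $h\in E^\times$. So the integral tends to $0$ by dominated convergence.

Let $x=x^*\in Z_E^2(\cM)$. Then $\norm{Tx_{>n}}_1\to0$, and \eqref{head} gives $\mu(Tx_{>n})\le\mu(K\mu(x'))\in E$ for $n\ge\mu(1;x)$. By (b) and (c),
\[
STx=x_{\le n}+STx_{>n}\longrightarrow x\quad\text{in }\Delta^*.
\]
Hence $ST$ is the identity on $Z_E^2(\cM)$.

Let $y=y^*\in E(\cN)$. By (a) and (c), $Sy$ is the norm limit in $\Delta^*$ of the elements $Sy_{\le n}\in\Delta$. Since $\Sigma$ is closed in $\Delta^*$, the operator $S$ takes its values in $\Sigma$. Now \eqref{form} and Lemma \ref{norming} show that
\[
S:E(\cN)\to Z_{E^{\times\times}}^2(\cM)
\]
is bounded. If $E$ has the Fatou property, then $E^{\times\times}=E$ and we are done. If $E$ is separable, then $\cN$ is dense in $E(\cN)$, and $S(\cN)\subset Z_E^2(\cM)$ by (a). The space $Z_E^2(\cM)$ is complete and sits isometrically in $Z_{E^{\times\times}}^2(\cM)$. It is therefore closed there, and contains the whole range of $S$.
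\end{proof}

The last ingredient is taken from \cite[Proposition 3.9]{HSZ}. We include that argument, with the shift written out.

\begin{prop}\label{square}
Let $X$ be $E(\cR)$ or $Z_E^2(\cR\bar\otimes\cL(H))$. Then $X\simeq X\oplus X$.
\end{prop}

\begin{proof}
In both cases $X=Z_E^2(\cM)$, with $\cM=\cR$ or $\cM=\cR\bar\otimes\cL(H)$. Put $c=\frac12$ in the first case and $c=1$ in the second. There are projections $q_k\in\cM$, $k\ge1$, with sum $\one$, and $*$-isomorphisms $\theta_k:\cM\to q_k\cM q_k$ with $\tau\circ\theta_k=c^k\tau$. In the first case take $\tau(q_k)=2^{-k}$ and use $\cR\cong\mathbb M_{2^k}\otimes\cR$. In the second, split $H$ into infinitely many copies of itself.

The conditional expectation $x\mapsto\sum_kq_kxq_k$ projects $X$ onto its subspace $D$ of block diagonal elements, so $X\simeq D\oplus W$ for some $W$. To $a=\bigoplus_k\theta_k(x_k)$ assign the pair $(x_1,b)$, where $b=\bigoplus_k\theta_k(x_{k+1})$. Then $d_a=c\,(d_{x_1}+d_b)$. As dilations are bounded, $\norm{a}_X\approx\norm{x_1}_X+\norm{b}_X$, and this assignment is an isomorphism of $D$ onto $X\oplus D$. Therefore
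\[
X\simeq D\oplus W\simeq X\oplus D\oplus W\simeq X\oplus X.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemmas \ref{bounded} and \ref{inverse}, $T$ is an isomorphic embedding of $Z_E^2(\cM)$ into $E(\cN)$, and $TS$ is a bounded projection onto its range.

(2) Put $X=E(\cR)$ and $Y=Z_E^2(\cR\bar\otimes\cL(H))$. The isomorphism of Lemma \ref{factor} preserves the trace, since $\cR$ has only one tracial state. So, by (1), $Y$ is isomorphic to a complemented subspace of $X$. Conversely, $x\mapsto x\otimes e_{11}$ identifies $X$ with the corner $(\one\otimes e_{11})Y(\one\otimes e_{11})$, which is complemented in $Y$.

We conclude by Pe\l czy\'nski's argument. Write $X\simeq Y\oplus V$. Proposition \ref{square} gives $X\simeq Y\oplus Y\oplus V\simeq Y\oplus X$. In the same way $Y\simeq X\oplus Y$. Hence $X\simeq Y$.
\end{proof}

\begin{rmk}
The proof of (1) does not use separability of the Hilbert space, and $\cN$ and $T$ do not depend on $E$. If $\cM$ is abelian, then so are $G$ and $\cN$. For self-adjoint $x\in(L_1\cap L_2)(\cM)$, formula \eqref{char} shows that $Tx$ has the same distribution as the image of $x$ under the embedding used in \cite{HSZ}.
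\end{rmk}

\end{document}
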